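\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lifts}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\pc}[2]{\mathbf{#1}\langle #2\rangle}
\newcommand{\pcs}{\mathbf{F}^*\langle S^*\rangle}
\newcommand{\Forb}{\operatorname{Forb_h}}
\newcommand{\Age}{\operatorname{Age}}
\newcommand{\sh}{\operatorname{Sh}}
\newcommand{\Fraisse}{Fra\"{\i}ss\'e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}{Proposition}[section]
\newtheorem{observation}{Observation}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\begin{document}

\title{A short proof of homogenization for\\ classes with forbidden homomorphisms}
\author{Claude}
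\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hubi\v cka and Ne\v set\v ril proved that, for every regular family $\F$ of
finite connected relational structures, the class $\Forb(\F)$ has a universal
structure which is the shadow (reduct) of an ultrahomogeneous structure with
finitely many relations. We give a short proof of their theorem in its full
form, with the same canonical lifts, strong amalgamation and the same bound on
arities. The amalgamation property is obtained by a single induction, with no
case analysis and no restriction to complete lifts.
\end{abstract}

\section{Introduction}

We begin with the standard notions needed to state the result.

A \emph{type} is a finite family $(\delta_i:i\in I)$ of positive integers. A
\emph{(relational) structure} $\str A$ of this type consists of a countable
vertex set $A$, possibly finite or empty, and relations
$R^i_{\str A}\subseteq A^{\delta_i}$. The members of these relations are the
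\emph{tuples of $\str A$}. Substructures are always induced. A
\emph{homomorphism} $\str A\to\str B$ is a map $A\to B$ that sends each
$R^i_{\str A}$ into $R^i_{\str B}$, and an \emph{embedding} is an isomorphism
onto a substructure.

For a family $\F$, the class $\Forb(\F)$ consists of the structures that
receive no homomorphism from a member of $\F$. A member of a class $\K$ is
\emph{universal} for $\K$ if all members of $\K$ embed into it. The \emph{age}
$\Age(\K)$ is the class of finite structures that embed into a member of $\K$;
the age of a single structure is defined in the same way. A structure is
\emph{ultrahomogeneous} if its automorphisms extend all isomorphisms between
its finite substructures.

Suppose that $\str A$ and $\str B$ induce the same structure $\str C$ on
$C=A\cap B$. An \emph{amalgam} of $\str A$ and $\str B$ over $\str C$ is a
structure together with embeddings of $\str A$ and $\str B$ that agree on $C$.
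It is \emph{strong} if the two images meet only in the image of $C$. The
\emph{free amalgam} has vertex set $A\cup B$, and its tuples are those of
$\str A$ and those of $\str B$. A nonempty class of finite structures is an
\emph{amalgamation class} if it is closed under isomorphisms and substructures
and contains an amalgam of every such pair of its members. We allow
$C=\emptyset$, so joint embedding is included.

The following is the only result that we use without proof.

\begin{thm}[\Fraisse; see {\cite[Section 7.1]{Hodges}}]\label{thm:fraisse}
Every amalgamation class $\K$ of finite type is the age of a countable
ultrahomogeneous structure, unique up to isomorphism and called the
\emph{\Fraisse{} limit} of $\K$. Every countable structure whose age is
contained in $\K$ embeds into this limit.
\end{thm}

\paragraph{Lifts and shadows.}
A \emph{lift} (or expansion) of $\str A$ is a structure $\str X$ obtained by
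adding new relations on the same vertex set. We then call $\str A$ the
\emph{shadow} (or reduct) of $\str X$ and write $\str A=\sh(\str X)$. The
letters $\str X,\str Y,\str Z$ are reserved for lifts.

\paragraph{Homogenization.}
The age of $\Forb(\F)$ usually fails to be an amalgamation class. One may try
to repair this by adding finitely many relations, a method studied by
Covington~\cite{Covington} under the name \emph{homogenization}. When it
succeeds, it yields an $\omega$-categorical universal structure. For finite
families of finite connected graphs, the existence of an $\omega$-categorical
universal graph was proved by Cherlin, Shelah and Shi~\cite{CSS}. Hubi\v cka
and Ne\v set\v ril extended this to \emph{regular} families, a notion that
generalizes the regular families of forests of~\cite{EPTT}.

\begin{thm}[{\cite[Theorem 3.1]{HN15}}]\label{thm:intro}
If $\F$ is a regular family of finite connected structures, then some
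ultrahomogeneous structure of finite type has a shadow that is universal for
$\Forb(\F)$.
\end{thm}

Their theorem also identifies the lift and bounds the arities of its new
relations. The complete statement is Theorem~\ref{thm:main} below.

\paragraph{Motivation and results.}
Our aim is a simpler proof of the complete statement. The members of $\F$ are
cut into \emph{pieces}, and the new relations record where pieces can be
mapped. The difficulty is that a piece mapped into a free amalgam of $\str A$
and $\str B$ may cross between the two sides many times, while it can only be
taken apart along minimal cuts.

The proof in~\cite{HN15} normalizes a counterexample by two extra conditions,
constructs a family of subpieces by a case distinction, and shows that these
can be replaced simultaneously. A second minimal counterexample is then used
to exclude homomorphisms from $\F$. The closest earlier simplification is due
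to the same authors~\cite{HN16}. It is written for finite families, with a
remark that it extends to regular ones. It restricts attention to
\emph{complete} lifts, and moves pieces from one side to the other by
\emph{flips}, using two nested extremal choices and repeated comparisons of
cuts. Because of the restriction, it proves amalgamation for a different class
from that of~\cite{HN15}. Pieces and witnesses were developed further, for
Ramsey theory, in~\cite{HN19}.

If $\F$ is finite and the bound on arities is dropped, there is a well known
easy argument: add a relation for every primitive positive formula with at
most as many variables as the largest member of $\F$ has vertices
(compare~\cite{Bodirsky}). For an infinite family this would require
infinitely many relations.

We keep the lifts and the replacement lemma of~\cite{HN15}, and the flips
of~\cite{HN16}. What is new is the choice of flips and the induction that
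justifies them. We take one component $K$ of the part mapped outside $\str A$
and enclose it in a piece whose root consists of neighbours of $K$. The rest of
that piece is flipped into $\str B$, after which the whole piece can be flipped
into $\str A$. Both steps rely on the same induction hypothesis.

Section~\ref{sec:regular} contains the definitions and one elementary fact
about graphs. Section~\ref{sec:main} contains the proof.

\section{Regular families and canonical lifts}\label{sec:regular}

The definitions of cuts, pieces, regularity and lifts in this section are
those of~\cite{HN15}.

In the \emph{Gaifman graph} $G_{\str F}$ of a structure $\str F$, two distinct
vertices are adjacent if they occur in a common tuple. A set $S\subseteq F$ is
\emph{connected} if it is nonempty and induces a connected subgraph of
$G_{\str F}$, and $\str F$ is \emph{connected} if $F$ is. We write $N(S)$ for
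the set of vertices outside $S$ with a neighbour in $S$, and put
$N[S]=S\cup N(S)$. Components are regarded as sets of vertices.

A \emph{rooted structure} is a structure with a distinguished sequence
$\vec R$ of distinct vertices, its \emph{root}. The underlying set of the root
is denoted by $R$, and $|R|$ is the \emph{width}. For $S\subseteq F$, let
$\pc FS$ be the substructure of $\str F$ on $N[S]$, rooted at $N(S)$. Every
ordering of the root is allowed, and the chosen one is suppressed in the
notation.

\begin{defn}
Let $\str F$ be finite and connected. A set $R\subseteq F$ is a \emph{minimal
g-separating g-cut} if $R=N(S)=N(T)$ for two different components $S$ and $T$
of $G_{\str F}\setminus R$. In this situation $\pc FS$ is a \emph{piece} of
$\str F$, and we call $S$ an \emph{interior} of $\str F$.
\end{defn}

\begin{observation}\label{obs}
A connected set $S$ is an interior if and only if there is a connected set $T$
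with $T\cap N[S]=\emptyset$ and $N(S)\subseteq N(T)$.
\end{observation}

Indeed, given $T$, the component of $G_{\str F}\setminus N(S)$ containing $T$
differs from $S$ and has neighbourhood $N(S)$. The converse is immediate. We
say that such a set $T$ is \emph{opposite} to $S$.

The next proposition is a standard way of producing minimal separators; see
\cite{KK,BBC} and compare \cite[Proposition 2.1]{HN15}.

\begin{prop}\label{prop:sep}
Let $K$ be a connected set in a finite connected structure $\str F$.
\begin{enumerate}
\item[(i)] Every component of $G_{\str F}\setminus N[K]$ is an interior whose
neighbourhood is contained in $N(K)$.
\item[(ii)] If $K$ is contained in an interior $S$, then there is an interior
$S'$ with $K\subseteq S'\subseteq S$ and $N(S')\subseteq N(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The neighbours of such a component lie in $N[K]$ but not in $K$. Hence $K$
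is opposite to it.

(ii) Let $T$ be opposite to $S$. It avoids $N[K]\subseteq N[S]$, so it lies in
a component $T'$ of $G_{\str F}\setminus N[K]$. In turn, $K$ lies in a
component $S'$ of $G_{\str F}\setminus N[T']$. By (i), applied to $T'$ and to
$K$, the set $S'$ is an interior and $N(S')\subseteq N(T')\subseteq N(K)$.
Finally, $S'$ is connected, meets $S$, and avoids
$N(S)\subseteq N(T)\subseteq N[T']$. Thus $S'\subseteq S$.
\end{proof}

For rooted structures $\cP$ and $\cA$, the sum $\cP\oplus\cA$ is the free
amalgam obtained by identifying their roots in order. It is defined when this
identification is an isomorphism between the substructures on the roots. Since
every tuple meeting $S$ lies in $N[S]$, we always have
\begin{equation}\label{eq:split}
\str F=\pc FS\oplus(\str F\setminus S,\vec R),\qquad\text{where } R=N(S).
\end{equation}

From now on $\F$ is a fixed family of finite connected structures, which we
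may take to be closed under isomorphism, and \emph{piece} means a piece of a
member of $\F$. For a piece $\cP$, let $\cI_{\cP}$ be the class of rooted
structures $\cA$ such that $\cP\oplus\cA$ is defined and belongs to $\F$.
These are said to be \emph{incompatible} with $\cP$. Two pieces are
\emph{equivalent}, written $\cP\sim\cQ$, if $\cI_{\cP}=\cI_{\cQ}$. By
\eqref{eq:split} the class $\cI_{\cP}$ is nonempty, so equivalent pieces have
the same width.

\begin{defn}
The family $\F$ is \emph{regular} if $\sim$ has finitely many classes.
\end{defn}

We write $\str A\models\cP(\vec v)$ if some piece equivalent to $\cP$ has a
homomorphism to $\str A$ that sends its root to $\vec v$.

\begin{defn}
The \emph{canonical lift} $L(\str A)$ is obtained from $\str A$ by adding, for
each class of $\sim$, the relation $\{\vec v:\str A\models\cP(\vec v)\}$, where
$\cP$ is any piece in that class.
\end{defn}

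\paragraph{Example.}
The pieces of odd cycles are the paths with at least two edges, rooted at their
ends. Two of them are equivalent exactly when their lengths have the same
parity, so the family of odd cycles is regular. The canonical lift of a graph
records which pairs are joined by a walk of odd length and which by a walk of
positive even length.

\section{Construction of the universal structure}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\F$ be a regular family of finite connected structures of finite type.
Let $\Lifts$ be the class of all substructures of the lifts $L(\str A)$ with
$\str A\in\Forb(\F)$.
\begin{enumerate}
\item[(i)] $\Age(\Lifts)$ is an amalgamation class. Moreover, the amalgams can
be chosen strong, with shadows that are free amalgams.
\item[(ii)] The \Fraisse{} limit $\str U'$ of $\Age(\Lifts)$ is an
ultrahomogeneous lift with finitely many new relations, and $\sh(\str U')$ is
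universal for $\Forb(\F)$.
\item[(iii)] The sizes of the minimal g-separating g-cuts in members of $\F$
are bounded. If $n$ is the largest of them, then every new relation has arity
at most $n$.
\end{enumerate}
\end{thm}

We first check that a piece inside another piece can be replaced by an
equivalent one. This is \cite[Lemma 3.1]{HN15}, and we include a proof.

\begin{lem}\label{lem:replace}
Let $S'$ be an interior of $\str F\in\F$, let $R'=N(S')$, and let $\cQ$ be a
piece equivalent to $\pc F{S'}$, with set of non-root vertices $W$. Then
\[
\str F^*=\cQ\oplus(\str F\setminus S',\vec R')
\]
is defined and belongs to $\F$. If $S\supseteq S'$ is an interior of $\str F$,
then $S^*=(S\setminus S')\cup W$ is an interior of $\str F^*$ with the same
neighbourhood as $S$, and $\pcs\sim\pc FS$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:split} and the definition of
$\sim$.

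In passing from $G_{\str F}$ to $G_{\str F^*}$, the set $S'$ is replaced by the
connected set $W$, whose neighbourhood is again $R'$. The only other edges
that can change lie inside $R'$, and both ends of such an edge have neighbours
in $W$. Hence $S^*$ is connected and has the same neighbourhood as $S$. A set
opposite to $S$ avoids $N[S']$, so the edges meeting it do not change, and it
is opposite to $S^*$. By Observation~\ref{obs}, $S^*$ is an interior.

The two pieces $\pc FS$ and $\pcs$ induce the same structure on their root, so
they can be added to the same rooted structures $\cA$. Given such an $\cA$,
let $\cA'$ be $(\pc FS\oplus\cA)\setminus S'$, rooted at $\vec R'$. Then
\[
\pc FS\oplus\cA=\pc F{S'}\oplus\cA'
\qquad\text{and}\qquad
\pcs\oplus\cA=\cQ\oplus\cA'.
\]
As $\pc F{S'}\sim\cQ$, either both structures belong to $\F$ or neither does.
\end{proof}

Following~\cite{HN16}, we apply replacements to homomorphisms. In the notation
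of the lemma, let $f$ be a homomorphism from $\str F$, or from $\pc FS$, to a
structure $\str D$. Let $\str M$ be a substructure of $\str D$ with
$\str M\models\pc F{S'}(f(\vec R'))$, as shown by a piece $\cQ$ and a
homomorphism $g\colon\cQ\to\str M$. To \emph{flip $S'$ into $\str M$} is to
replace $\pc F{S'}$ by $\cQ$, using $g$ on $W$ and $f$ elsewhere. The two maps
agree on $R'$, so the result is a homomorphism to $\str D$. Its domain is
again a member of $\F$, or a piece equivalent to $\pc FS$ with the same image
of the root.

If $K$ is connected, then flipping one component of $G_{\str F}\setminus N[K]$
changes neither the edges meeting $K$ nor the pieces given by the other
components. Several such components can therefore be flipped one after another.

The next lemma is the heart of the proof.

\begin{lem}\label{lem:key}
Suppose that $L(\str A)$ and $L(\str B)$ induce the same lift on $C=A\cap B$,
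and let $\str D$ be the free amalgam of $\str A$ and $\str B$.
\begin{enumerate}
\item[(a)] $L(\str D)$ induces $L(\str A)$ on $A$ and $L(\str B)$ on $B$.
\item[(b)] If $\str A,\str B\in\Forb(\F)$, then $\str D\in\Forb(\F)$.
\end{enumerate}
\end{lem}

\begin{proof}
By assumption, for every piece $\cP$ and every $\vec v$ with entries in $C$,
\begin{equation}\label{eq:agree}
\str A\models\cP(\vec v)\iff\str B\models\cP(\vec v).
\end{equation}
Given a homomorphism $f$ to $\str D$, call a vertex \emph{stray} if its image
is not in $A$.

(a) By symmetry it is enough to consider $\str A$. Every homomorphism to
$\str A$ is also one to $\str D$, so we have to prove the following.

\begin{quote}
If $\cP=\pc FS$ is a piece with root $\vec R$, and $f\colon\cP\to\str D$ is a
homomorphism with $f(R)\subseteq A$, then $\str A\models\cP(f(\vec R))$.
\end{quote}

We use induction on the number of stray vertices, for all $\cP$ and $f$ at
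once. If there are none, then $f$ is a homomorphism to $\str A$. Otherwise let
$K$ be a component of the subgraph of $G_{\str F}$ induced on the stray
vertices. No root vertex is stray, so $K\subseteq S$. A vertex of $N(K)$ is not
stray, but it shares a tuple with a stray vertex, and the image of this tuple
must be a tuple of $\str B$. Hence
\begin{equation}\label{eq:K}
f(N[K])\subseteq B\qquad\text{and}\qquad f(N(K))\subseteq C.
\end{equation}

By Proposition~\ref{prop:sep}(ii) there is an interior $S'$ with
$K\subseteq S'\subseteq S$ and $R'=N(S')\subseteq N(K)$. Put $\cP'=\pc F{S'}$.
Since $R'\subseteq N[K]$, the vertex set of $\cP'$ is the union of $N[K]$ and
some components $S_1,\dots,S_m\subseteq S'$ of $G_{\str F}\setminus N[K]$.

By Proposition~\ref{prop:sep}(i) and \eqref{eq:K}, each $\pc F{S_j}$ is a piece
whose root is mapped into $C$. It contains no vertex of $K$, so it has fewer
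stray vertices than $\cP$. By the induction hypothesis and \eqref{eq:agree},
each $S_j$ can be flipped into $\str B$. These flips turn $\cP'$ into an
equivalent piece that is mapped entirely into $\str B$. Thus
$\str B\models\cP'(f(\vec R'))$. As $f(R')\subseteq C$, \eqref{eq:agree} gives
$\str A\models\cP'(f(\vec R'))$.

Now return to the original $\cP$ and $f$, and flip $S'$ into $\str A$. This
removes $K$ and creates no stray vertex. The resulting piece is equivalent to
$\cP$ and its root has the same image, so the induction hypothesis gives
$\str A\models\cP(f(\vec R))$.

(b) Suppose that $f\colon\str F\to\str D$ is a homomorphism with
$\str F\in\F$. Since $\str A\in\Forb(\F)$, some vertex is stray. Choose $K$ as
above, so that \eqref{eq:K} holds. Every component of
$G_{\str F}\setminus N[K]$ gives a piece whose root is mapped into $C$, and by
(a) it can be flipped into $\str B$. Flipping all of them gives a homomorphism
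from a member of $\F$ to $\str B$, a contradiction.
\end{proof}

\paragraph{Example.}
Let $\str F$ be the $4$-cycle $r_1kr_2t$ with a pendant path $kca$, and let
$S=\{k,c,a\}$. Suppose that $f$ sends $r_1,r_2,c$ into $C$, sends $k$ into
$B\setminus C$, and sends $a$ into $A\setminus C$. Then $K=\{k\}$ and $S'=S$.
The proof first flips $\{a\}$ into $\str B$, and then flips all of $S$ into
$\str A$. The first flip may increase the number of stray vertices. This does
no harm, because the induction hypothesis is never applied to its result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is one new relation for each class of $\sim$, so there are finitely many.
Their arities are the widths of the pieces, that is, the sizes of the minimal
g-separating g-cuts. This proves (iii).

The class $\Age(\Lifts)$ contains the empty lift and is closed under
isomorphisms and substructures. Let $\str X,\str Y\in\Age(\Lifts)$ induce the
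same lift $\str Z$ on $Z=X\cap Y$. Choose $\str A,\str B\in\Forb(\F)$ such that
$\str X$ is a substructure of $L(\str A)$ and $\str Y$ is a substructure of
$L(\str B)$. After renaming vertices we may assume that $A\cap B=Z$. By
Lemma~\ref{lem:key}, the free amalgam $\str D$ of $\str A$ and $\str B$ belongs
to $\Forb(\F)$, and $L(\str D)$ induces $\str X$ on $X$ and $\str Y$ on $Y$.
The lift that it induces on $X\cup Y$ is therefore a strong amalgam in
$\Age(\Lifts)$, and its shadow is the free amalgam of $\sh(\str X)$ and
$\sh(\str Y)$. This proves (i).

Theorem~\ref{thm:fraisse} now provides the ultrahomogeneous lift $\str U'$.
Every finite substructure of $\sh(\str U')$ embeds into a member of
$\Forb(\F)$. Since the members of $\F$ are finite, it follows that
$\sh(\str U')\in\Forb(\F)$. If $\str A\in\Forb(\F)$, then the age of
$L(\str A)$ is contained in $\Age(\Lifts)$. Hence $L(\str A)$ embeds into
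$\str U'$, and $\str A$ embeds into $\sh(\str U')$. This proves (ii).
\end{proof}

\paragraph{Remark.}
In~\cite{HN15} the definition of incompatibility is followed by a paraphrase
which also asks that $\cP$ be a piece of $\cP\oplus\cA$. This means that $\cA$
has a connected set $T$ of non-root vertices in which every root vertex has a
neighbour. The proof covers this reading as well. One only has to check, at the
end of the proof of Lemma~\ref{lem:replace}, that the extra condition passes
from $\cA$ to $\cA'$. Let $T'$ be opposite to $S'$ in $\str F$. If
$T'\subseteq S$, then $T'$ serves for $\cA'$. Otherwise every vertex of
$T'\cap S$ is joined within $T'$ to $N(S)$, and $(T'\cap N[S])\cup T$ serves.

\end{document}
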